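\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Movement of time-delayed hot spots for arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spatial maximizers of solutions of the damped wave equation in $\R^n$, with no sign condition on the data. For all smooth compactly supported data, the maximizers have an asymptotic speed, which we compute from a Laplace transform of the data. When this speed is below the speed of propagation, the set of maximizers, divided by time, converges, and its topological type is eventually constant. Both conclusions can fail when the two speeds agree. For an open dense set of data the maximizer is eventually unique and follows a straight line.

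For positive total mass we also remove the assumption of compact support. The method applies to the heat equation as well.\\

\noindent{\it Keywords and phrases}. Damped wave equation, hot spot, sign-changing data, Laplace transform, o-minimal structure.\\
2020 {\it Mathematics Subject Classification}: 35L15, 35B38, 35B40, 35K05, 03C64.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{DW}
\begin{cases}
\pd_t^2u-\Delta u+\pd_tu=0, &x\in\R^n,\ t>0,\\
(u,\pd_tu)(x,0)=(f,g)(x), &x\in\R^n,
\end{cases}
\end{equation}
where $n\ge1$. Unless stated otherwise, $f$ and $g$ are real, smooth, compactly supported and not both zero. We put $h=f+g$ and $M=\int h\,dy$.

Equation \eqref{DW} models heat conduction with finite speed of propagation. For large $t$, its solution is approximated by the solution of the heat equation with datum $h$ (see [Mat, Nis]). One may therefore ask whether the set of {\it time-delayed hot spots}
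\[
\cH(t)=\Big\{x\in\R^n \ \Big|\ u(x,t)=\max_{\R^n}u(\cdot,t)\Big\}
\]
behaves like the set of maximizers of a heat flow.

We recall what is known for the heat equation. For non-negative compactly supported data, Chavel and Karp [CK] proved that the hot spots converge to the centroid, and Jimbo and Sakaguchi [JS] observed that there is eventually only one. Fujishima and Ishige [FI] allowed sign-changing data of positive mass, under moment conditions. Chung [Chu] described zeros of the solution at distance $O(\sqrt t)$ by Hermite polynomials. Ishii [Is] showed that real zeros of the Laplace transform of the datum produce zeros of the solution moving at linear speed; he treated dimension one, and simple zeros in higher dimensions. He proposed the hot spot problem for general sign-changing data as a question for future work [Is, Section 5.1].

For \eqref{DW}, the closest results are due to Sakata and Wakasugi. In [SW1] they assumed $h\ge0$ and $h\ne0$. They proved that $\cH(t)$ is eventually a single point of the convex hull of the support of $h$, at distance $O(1/t)$ from the centroid $m_h=M^{-1}\int yh\,dy$. In [SW2] they assumed $h=0$ and $f\ge0$, and placed $\cH(t)$ in a shell of bounded width and of radius about $\sqrt{(2n+4)t}$.

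Here we treat all data. The behavior of $\cH(t)$ is governed by the function
\begin{equation}\label{F}
F(\zeta)=\int_{\R^n}e^{\zeta\cdot y}\Big(h(y)+\Big(\sqrt{\tfrac14+|\zeta|^2}-\tfrac12\Big)f(y)\Big)dy,\qquad \zeta\in\R^n,
\end{equation}
which satisfies $F(0)=M$. Put
\begin{equation}\label{speed}
Z=\{\zeta\mid F(\zeta)\ge0\},\qquad \rho=\dist(0,Z),\qquad c_*=\frac{2\rho}{\sqrt{1+4\rho^2}},
\end{equation}
with $c_*=1$ if $Z$ is empty. Our results are the following.
\begin{enumerate}[(1)]
\item For all data, $\dist(0,\cH(t))/t\to c_*$. If $Z\neq\emptyset$, then $\cH(t)/t$ converges in the Hausdorff metric to a set of velocities corresponding to points of $Z$ nearest to the origin. Moreover, the topological type of $\cH(t)$, and so the number of hot spots, is eventually constant (Theorems \ref{main} and \ref{tame}).
\item If $M>0$, the hot spot is eventually unique. This needs no sign condition, no compact support and no moments. We give a necessary and sufficient condition for its convergence, and the exact coefficient of $1/t$ in its distance from $m_h$ (Theorem \ref{positive}). This contains the main theorem of [SW1].
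\item If $M=0$, then $\cH(t)/\sqrt t$ converges to a set of maximizers of an explicit Hermite function (Theorem \ref{zero}). In the setting of [SW2], we find the radius up to $O(t^{-1/2})$ and show that the hot spots escape along the axes of least variance of $f$ (Example \ref{exh0}).
\item If $M<0$, then $c_*>0$, so the hot spots leave the diffusive region. For an open dense set of data, with $M$ of either sign, there is eventually exactly one hot spot, and it has the form $tv_*+b+O(1/t)$ (Theorem \ref{generic}).
\item The condition $Z\ne\emptyset$ in (1) cannot be dropped. There are data with $Z=\emptyset$ for which $\cH(t)/t$ has no limit and the number of hot spots never stabilizes (Theorem \ref{counter}).
\end{enumerate}
When the candidate set in (1) or (3) has several points, we prove that a limit set exists inside it, but we give no general formula for that subset.

If $M<0$, the maximum of $u(\cdot,t)$ is exponentially small, so an approximation by the heat flow with polynomial error cannot locate it. We examine $u$ along each ray $x=tv$ instead. This is the exponential tilting of large deviation theory, and its use at the zeros of a Laplace transform follows Ishii [Is]. The second ingredient is an exact formula expressing $u$, inside the light cone, through one Bessel function, its derivative and two analytic functions. It shows that $u$ is definable there in an o-minimal structure.

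Section 2 contains two representations of the solution, and Section 3 lists the estimates that follow from the first of them. The results above are proved in Section 4. Section 5 treats the heat equation. The appendices contain the proofs for Section 3 and the facts that we quote.\\

\noindent{\bf Notation.}
\begin{itemize}
\item $B^n$ is the closed unit ball and $e_1$ is the first coordinate vector. The supports of $f$ and $g$ lie in $RB^n$.
\item $C$ and $c$ denote positive constants, which may depend on the data.
\item For $p,q\in\C^n$ we write $p\cdot q=\sum p_jq_j$ and $L\phi(p)=\int e^{p\cdot y}\phi(y)\,dy$. Thus $L(Q(-\nabla)\phi)=Q\,L\phi$ for every polynomial $Q$.
\item $G(z)=(4\pi)^{-n/2}e^{-|z|^2/4}$.
\end{itemize}

\section{Representations of the solution}

\subsection{The Laplace transform of the solution}

For $\re(p\cdot p)>-1/4$, define, with the principal square root,
\[
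\omega(p)=\sqrt{\tfrac14+p\cdot p},\qquad \lambda(p)=\omega(p)-\tfrac12,\qquad F(p)=Lh(p)+\lambda(p)Lf(p).
\]
For real $p$ this agrees with \eqref{F}. For $\zeta\in\R^n$ and $|v|<1$, put
\[
V(\zeta)=\nabla\lambda(\zeta)=\frac{\zeta}{\omega(\zeta)},\qquad \gamma(v)=\sqrt{1-|v|^2},\qquad \Lambda(v)=\frac{1-\gamma(v)}2 .
\]
The map $V$ is a diffeomorphism of $\R^n$ onto the open unit ball, and
\begin{equation}\label{legendre}
V^{-1}(v)=\frac{v}{2\gamma(v)}=\nabla\Lambda(v),\quad \omega(V^{-1}(v))=\frac1{2\gamma(v)},\quad \Lambda(V(\zeta))=\zeta\cdot V(\zeta)-\lambda(\zeta).
\end{equation}
The Hessians satisfy $0<\nabla^2\lambda\le 2I$ and $\nabla^2\Lambda\ge I/2$.

The function $u(\cdot,t)$ is supported in $(t+R)B^n$. Its transform $Lu(p,t)$ solves $Y''+Y'=(p\cdot p)Y$ in $t$. Hence, for every $p\in\C^n$,
\begin{equation}\label{Lu}
Lu(p,t)=e^{-t/2}\Big(\cosh(t\omega)\,Lf(p)+\frac{\sinh(t\omega)}{\omega}\,L\big(g+\tfrac f2\big)(p)\Big),
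\end{equation}
where $\omega$ is either square root of $\frac14+p\cdot p$.

\begin{lem}\label{nonzero}
The real analytic function $F$ is not identically zero on $\R^n$.
\end{lem}

\begin{proof}
Suppose that $F\equiv0$. Then $(L(g+f/2))^2=(\frac14+p\cdot p)(Lf)^2$ on $\C^n$. Restrict this identity to a line $p=z\theta$, where $\theta$ is a real unit vector. Unless $Lf$ vanishes on the line, the right side has a zero of odd order at $z=i/2$. This is impossible for a square. Thus $Lf=0$ on $\R^n$, so $f=0$, and then $g=0$.
\end{proof}

\subsection{The solution inside the light cone}

In what follows, ``definable'' refers to the o-minimal structure of Appendix \ref{omin}.

\begin{prop}\label{cone}
Let $0<c<1$. There are $\tau_0>0$ and a function $A\in C^\infty(cB^n\times[0,\tau_0])$ such that
\begin{gather}
u(tv,t)=t^{-n/2}e^{-t\Lambda(v)}A(v,1/t)\qquad(|v|\le c,\ t\ge1/\tau_0),\label{uA}\\
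A(v,0)=(4\pi\gamma(v))^{-n/2}F(V^{-1}(v)).\label{A0}
\end{gather}
Moreover, the restriction of $u$ to $\{|x|\le ct,\ t\ge1/\tau_0\}$ is definable.
\end{prop}

\begin{proof}
Let $K$ be the kernel of Appendix \ref{bessel}. For $t>|x|+R$, the classical solution formula ([CH]; see [SW1, Proposition 2.1 and Remark 2.3]) reads
\begin{equation}\label{kernel}
u(x,t)=e^{-t/2}\int\Big(K(s_y)\big(g+\tfrac f2\big)(y)+\frac t{s_y}K'(s_y)f(y)\Big)dy,
\end{equation}
where $s_y=\sqrt{t^2-|x-y|^2}$. Put $x=tv$, $\tau=1/t$, $\gamma=\gamma(v)$, $s=t\gamma$ and $\ep=1/s=\tau/\gamma$. Then
\[
s_y=s+\sigma,\qquad \sigma=\frac{\beta}{1+\sqrt{1+\ep\beta}},\qquad \beta=\frac{2v\cdot y-\tau|y|^2}{\gamma},\qquad \frac t{s_y}=\frac1{\gamma(1+\ep\sigma)} .
\]
By \eqref{ode}, the function $\sigma\mapsto K(s+\sigma)$ solves
\[
w''+\frac{n\ep}{1+\ep\sigma}\,w'-\frac w4=0 .
\]
Let $w_0(\sigma,\ep)$ and $w_1(\sigma,\ep)$ be the solutions with $(w,w')=(1,0)$ and $(0,1)$ at $\sigma=0$. They are holomorphic on $\{|\ep\sigma|<1\}$, and $K(s+\sigma)=K(s)w_0+K'(s)w_1$. Therefore
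\begin{equation}\label{exact}
u(tv,t)=e^{-t/2}\big(K(s)B_0(v,\tau)+K'(s)B_1(v,\tau)\big),
\end{equation}
where
\[
B_j(v,\tau)=\int\Big(w_j(\sigma,\ep)\big(g+\tfrac f2\big)(y)+\frac{\pd_\sigma w_j(\sigma,\ep)}{\gamma(1+\ep\sigma)}f(y)\Big)dy .
\]
If $\tau_0$ is small, the integrands are holomorphic in $(v,\tau)$ on a complex neighborhood of $cB^n\times[0,\tau_0]$ that does not depend on $y\in RB^n$. So $B_0$ and $B_1$ are analytic there.

With $\kappa_0,\kappa_1$ as in \eqref{kappa}, formula \eqref{uA} holds for the smooth function
\[
A=(4\pi\gamma)^{-n/2}\big(\kappa_0(\tau/\gamma)B_0+\kappa_1(\tau/\gamma)B_1\big).
\]
At $\tau=0$ we have $\kappa_0w_0+\kappa_1w_1=e^{\sigma/2}$ and $\sigma/2=V^{-1}(v)\cdot y$. Together with \eqref{legendre}, this gives \eqref{A0}.

On a half-line where $K>0$, the quotient $q=K'/K$ satisfies $q'=\frac14-q^2-nq/s$. By (O1) in Appendix \ref{omin}, $q$ is definable. So are the solution $K$ of $K'=qK$, its derivative, the exponential function, and the restrictions of $B_0$ and $B_1$. After decreasing $\tau_0$, the last assertion follows from \eqref{exact}.
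\end{proof}

\section{Preliminary estimates}

The three lemmas of this section are proved in Appendix \ref{proofs}.

\begin{lem}\label{real}
Let $\zeta,\xi\in\R^n$, and let $a\ge0$ be the real part of a square root of $\frac14+(\zeta+i\xi)\cdot(\zeta+i\xi)$. Then
\[
a\le\omega(\zeta)-\frac{|\xi|^2}{8\omega(\zeta)\big(\omega(\zeta)^2+|\xi|^2\big)} .
\]
\end{lem}

\begin{lem}\label{upper}
For $\zeta$ in a bounded subset of $\R^n$, $x\in\R^n$ and $t\ge1$,
\[
|u(x,t)|\le Ct\,e^{t\lambda(\zeta)-\zeta\cdot x}.
\]
\end{lem}

Fix $\zeta\in\R^n$. By Lemma \ref{nonzero}, the Taylor series of $F$ at $\zeta$ has a first non-zero homogeneous term $P$, of some degree $k\ge0$. Let $G_\zeta$ be the centered Gaussian density with covariance matrix $\nabla^2\lambda(\zeta)$, so that $G_0=G$. Put
\begin{gather*}
U_t(z)=t^{(n+k)/2}e^{\zeta\cdot x-t\lambda(\zeta)}u(x,t),\qquad x=tV(\zeta)+\sqrt t\,z,\\
\Psi_\zeta=\frac{1}{2\omega(\zeta)}P(-\nabla)G_\zeta .
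\end{gather*}

\begin{lem}\label{profile}
\begin{enumerate}[$(1)$]
\item For $t\ge1$ we have
\begin{equation}\label{Ut}
U_t(z)=\frac1{(2\pi)^n}\int_{|\eta|\le\sqrt t/4}e^{-i\eta\cdot z}\,N_t(\eta)\,t^{k/2}F\Big(\zeta+\frac{i\eta}{\sqrt t}\Big)d\eta+E_t(z).
\end{equation}
Here $|N_t(\eta)|\le Ce^{-c|\eta|^2}$, and $E_t$ and each of its derivatives are $O(e^{-ct})$ uniformly in $z$. If $\zeta=0$, then $N_t$ is radial and $N_t(\eta)=e^{-|\eta|^2}+O(t^{-1}e^{-c|\eta|^2})$.
\item As $t\to\infty$, $U_t\to\Psi_\zeta$ uniformly on $\R^n$, together with each derivative.
\item If $F(\zeta)\ge0$, then $\Psi_\zeta$ takes a positive value.
\item Suppose only that $f,g\in L^1\cap H^m$ with $m>n/2+2$, and that $M>0$. Then $(1)$ and $(2)$ hold with $\zeta=0$, $k=0$ and $\Psi_0=MG$, for derivatives of order at most two.
\end{enumerate}
\end{lem}

\section{Movement of the time-delayed hot spots}

\begin{notation}
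Let $Z$, $\rho$ and $c_*$ be as in \eqref{speed}. If $Z\ne\emptyset$, put
\[
Z_*=\{\zeta\in Z\mid|\zeta|=\rho\},\qquad \lambda_*=\lambda(\rho e_1),\qquad \Lambda_*=\rho c_*-\lambda_* .
\]
On $Z_*$ we have $|V|=c_*$ and $\Lambda\circ V=\Lambda_*$. If $M\ge0$, then $Z_*=\{0\}$. If $M<0$, then $\rho>0$, $F<0$ on $\{|\zeta|<\rho\}$, and $F=0$ on $Z_*$.
\end{notation}

\subsection{Asymptotic speed and limit sets}

The first lemma shows that $u$ takes positive values even if $F$ only touches zero without changing sign.

\begin{lem}\label{lower}
If $Z\ne\emptyset$, then $\max u(\cdot,t)\ge e^{-t\Lambda_*-C\sqrt t}$ for large $t$.
\end{lem}

\begin{proof}
Take $\zeta\in Z_*$. By Lemma \ref{profile} (3), there is $z$ with $\Psi_\zeta(z)>0$. By Lemma \ref{profile} (2) and \eqref{legendre}, for large $t$,
\[
u(tV(\zeta)+\sqrt t\,z,t)\ge\tfrac12\Psi_\zeta(z)\,t^{-(n+k)/2}e^{-t\Lambda_*-\sqrt t\,\zeta\cdot z}.\qedhere
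\]
\end{proof}

\begin{thm}\label{main}
\begin{enumerate}[$(1)$]
\item For all data, $\dist(0,\cH(t))/t\to c_*$ as $t\to\infty$.
\item If $Z\ne\emptyset$, then $\cH(t)$ is compact for large $t$, and there is $\alpha>0$ such that
\[
\sup_{x\in\cH(t)}\dist\big(x/t,V(Z_*)\big)\to0,\qquad \sup_{x\in\cH(t)}\big||x|-c_*t\big|=O(t^{1-\alpha}).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Since $u(\cdot,t)$ is supported in $(t+R)B^n$, its maximum is non-negative and is attained in that ball.

Suppose that $Z=\emptyset$. For each $c<1$, Proposition \ref{cone} gives $u(\cdot,t)<0$ on $ctB^n$ for large $t$. This proves (1) in this case.

Now let $Z\ne\emptyset$. It suffices to prove (2). By Lemma \ref{lower}, the maximum is positive for large $t$, so $\cH(t)$ is compact. Let $x\in\cH(t)\setminus\{0\}$, and apply Lemma \ref{upper} with $\zeta=(\rho+t^{-1/4})x/|x|$. Since $\nabla^2\lambda\le2I$, we have $\lambda(\zeta)\le\lambda_*+c_*t^{-1/4}+t^{-1/2}$. Hence
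\[
u(x,t)\le Ct\exp\Big(-t\Lambda_*+\sqrt t-(\rho+t^{-1/4})(|x|-c_*t)\Big).
\]
Comparison with Lemma \ref{lower} yields
\begin{equation}\label{outer}
|x|\le c_*t+Ct^{3/4}.
\end{equation}

Fix $c\in(c_*,1)$. For large $t$, every $v\in\cH(t)/t$ lies in $cB^n$ and satisfies $A(v,1/t)>0$. Since $A$ is $C^1$, \eqref{A0} gives
\begin{equation}\label{almost}
F(V^{-1}(v))\ge-C/t .
\end{equation}
By \eqref{outer} and \eqref{almost}, every limit point of such $v$ belongs to $V(Z)\cap c_*B^n=V(Z_*)$. This is the first assertion.

It remains to bound $|v|$ from below when $\rho>0$. If $F(V^{-1}(v))\ge0$, then $|v|\ge c_*$. Otherwise $|F(V^{-1}(v))|\le C/t$. By the \L ojasiewicz inequality (O4), $V^{-1}(v)$ is then within $Ct^{-\alpha}$ of a zero of $F$, for some $\alpha\in(0,1/4]$. Every zero has modulus at least $\rho$, so $|v|\ge c_*-Ct^{-\alpha}$.
\end{proof}

\begin{thm}\label{tame}
Suppose that $Z\ne\emptyset$.
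\begin{enumerate}[$(1)$]
\item There are $T>0$ and a homeomorphism of $\cH(T)\times[T,\infty)$ onto $\{(x,t)\mid t\ge T,\ x\in\cH(t)\}$ that preserves $t$. In particular, the number of hot spots, finite or not, is constant for $t\ge T$, and they move along continuous curves.
\item Let $\ell\ge0$. If the sets $t^{-\ell}\cH(t)$ are uniformly bounded for large $t$, then they converge in the Hausdorff metric. In particular, $\cH(t)/t$ converges to a non-empty compact subset of $V(Z_*)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $c\in(c_*,1)$. By Theorem \ref{main}, for large $t$ the set $\cH(t)$ is the set of maximizers of $u(\cdot,t)$ over $ctB^n$. By Proposition \ref{cone}, these sets form a definable family. Assertion (1) follows from (O3).

For (2), let $D$ be a closed ball containing $t^{-\ell}\cH(t)$ for all large $t$, and put $d_t(z)=\dist(z,t^{-\ell}\cH(t))$. For each $z$, the function $t\mapsto d_t(z)$ is bounded and definable, so it converges by (O2). Each $d_t$ is $1$-Lipschitz, so the convergence is uniform on $D$. The Hausdorff distance between the sets at times $t$ and $t'$ equals $\sup_D|d_t-d_{t'}|$. Hence these sets form a Cauchy family in the complete space of non-empty compact subsets of $D$.
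\end{proof}

\begin{thm}\label{zero}
Suppose that $M=0$. Let $P$, of degree $k\geq 1$, be the first non-zero homogeneous term in the Taylor series of $F$ at $0$. Then
\[
t^{(n+k)/2}\max u(\cdot,t)\to\max P(-\nabla)G>0,
\]
and $\cH(t)/\sqrt t$ converges in the Hausdorff metric to a non-empty compact set of maximizers of $P(-\nabla)G$.
\end{thm}

\begin{proof}
By Lemma \ref{profile}, $t^{(n+k)/2}u(\sqrt t\,z,t)$ converges uniformly to $P(-\nabla)G$. The limit has a positive maximum and vanishes at infinity. So the maxima converge, the sets $\cH(t)/\sqrt t$ are uniformly bounded for large $t$, and their limit points maximize $P(-\nabla)G$. Now apply Theorem \ref{tame} (2) with $\ell=1/2$.
\end{proof}

\begin{ex}\label{exh0}
Let $h=0$ and $\int f\,dy>0$; the function $f$ may change sign. After a translation and a normalization, $\int f\,dy=1$ and $\int yf\,dy=0$. Put $\Gamma_{ij}=\int y_iy_jf\,dy$. We claim that, uniformly for $x\in\cH(t)$,
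\[
|x|=\sqrt{(2n+4)t}+O(t^{-1/2}),
\]
and that $x/|x|$ approaches the eigenspace of the smallest eigenvalue of $\Gamma$.

Here $F=\lambda Lf$ and $P=|\zeta|^2$. The profile is $\Delta G(z)=\psi(|z|)$, where $\psi(r)=(4\pi)^{-n/2}(r^2/4-n/2)e^{-r^2/4}$. On $[0,\infty)$, the function $\psi$ is maximal only at $r_0=\sqrt{2n+4}$, and $\psi''(r_0)<0$. Insert
\[
Lf(i\eta/\sqrt t)=1-\frac{\eta\cdot\Gamma\eta}{2t}+O(|\eta|^3t^{-3/2})
\]
into \eqref{Ut}. We obtain, uniformly and with first derivatives,
\[
U_t=\psi_t+\frac1{2t}\sum_{i,j}\Gamma_{ij}\pd_i\pd_j\Delta G+O(t^{-3/2}),
\]
where $\psi_t$ is radial and $\psi_t=\Delta G+O(1/t)$.

Write a hot spot as $\sqrt t\,r\theta$ with $|\theta|=1$. By Theorem \ref{zero}, $r\to r_0$. The radial derivative of $U_t$ vanishes at $r\theta$, so $\psi'(r)=O(1/t)$ and $r=r_0+O(1/t)$. For any unit vector $\theta'$ it follows that
\[
0\le U_t(r\theta)-U_t(r\theta')=\frac{\psi''(r_0)}{2t}\big(\theta\cdot\Gamma\theta-\theta'\cdot\Gamma\theta'\big)+O(t^{-3/2}).
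\]
Thus $\theta\cdot\Gamma\theta$ tends to the smallest eigenvalue of $\Gamma$, and the claim is proved.
\end{ex}

\subsection{Uniqueness and trajectory of the hot spot}

The next theorem does not assume compact support.

\begin{thm}\label{positive}
Let $f,g\in L^1(\R^n)\cap H^m(\R^n)$ with $m>n/2+2$, and suppose that $M>0$. Then, for large $t$, the set $\cH(t)$ consists of one point $x(t)=o(\sqrt t)$. Moreover:
\begin{enumerate}[$(1)$]
\item With $m(t)=M^{-1}\int y\,e^{-|y|^2/(4t)}h(y)\,dy$, we have
\[
|x(t)-m(t)|=o(|m(t)|)+O(t^{-1/2}).
\]
Hence $x(t)$ converges if and only if $m(t)$ does, and the limits agree. In particular, $x(t)\to m_h$ if $|y|h\in L^1$.
\item If $|y|^3h\in L^1$ and $|y|f\in L^1$, then
\[
x(t)=m_h-\frac1{4Mt}\int(y-m_h)\Big(|y-m_h|^2h(y)+2(n+2)f(y)\Big)dy+o(1/t).
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{profile} (4), $U_t(z)=t^{n/2}u(\sqrt t\,z,t)$ tends to $MG$ uniformly, with two derivatives. Hence, for large $t$, maximizers of $U_t$ exist and tend to $0$. Also, $U_t$ is strictly concave on a fixed ball about $0$. So the maximizer $z_t$ is unique. Since $\nabla^2G(0)=-G(0)I/2$, the mean value formula gives
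\[
0=\nabla U_t(z_t)=\nabla U_t(0)-\tfrac12MG(0)(I+o(1))z_t,
\]
that is,
\begin{equation}\label{newton}
x(t)=(I+o(1))\frac{2\sqrt t}{MG(0)}\nabla U_t(0).
\end{equation}

(1) We have $F(i\xi)=Lh(i\xi)+O(|\xi|^2)$ for $|\xi|\le1/4$, and $Lh(i\xi)$ is bounded. So \eqref{Ut} gives
\begin{align*}
\nabla U_t(0)&=\frac1{(2\pi)^n}\int_{\R^n}(-i\eta)e^{-|\eta|^2}Lh\Big(\frac{i\eta}{\sqrt t}\Big)d\eta+O(1/t)\\
&=\int(\nabla G)\Big(-\frac y{\sqrt t}\Big)h(y)\,dy+O(1/t)=\frac{MG(0)}{2\sqrt t}\,m(t)+O(1/t).
\end{align*}
Insert this into \eqref{newton}.

(2) Translate so that $m_h=0$. Since $N_t$ is even, only the odd part of $F(i\xi)$ contributes to the integral for $\nabla U_t(0)$. This odd part equals $P_3(i\xi)+o(|\xi|^3)$, where
\[
P_3(p)=\frac16\int(p\cdot y)^3h\,dy+(p\cdot p)\int(p\cdot y)f\,dy .
\]
We have $\pd_i\pd_j\pd_k\pd_lG(0)=\frac14G(0)(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. By dominated convergence,
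\[
t^{3/2}\nabla U_t(0)\to\nabla P_3(-\nabla)G(0)=-\frac{G(0)}8\int y\big(|y|^2h+2(n+2)f\big)dy .
\]
Now \eqref{newton} gives the result.
\end{proof}

\begin{rem}
If $h\ge0$ has compact support, then $m_h$ is interior to the convex hull of that support. So Theorem \ref{positive} implies [SW1, Theorem 4.10], and shows that the rate $1/t$ there is optimal. Some condition such as $|y|h\in L^1$ is needed for convergence. Indeed, if $h\ge0$ is supported in $\{y_1\ge0\}$ and $\int y_1h\,dy=\infty$, then (1) gives $|x(t)|\to\infty$.
\end{rem}

We return to compactly supported data. In [SW1], uniqueness of the critical point was obtained in regions of size $o(t)$. The next result extends it to a cone of optimal aperture. Eventual log-concavity for the heat equation is due to Lee and V\'azquez [LV].

\begin{prop}\label{logconcave}
Let $M>0$ and $0<c<1$. If $F>0$ on $V^{-1}(cB^n)$, then, for large $t$, $u(\cdot,t)$ is positive and strictly log-concave on $ctB^n$, and $x(t)$ is its only critical point there. If $F$ vanishes at an interior point of $V^{-1}(cB^n)$, then $ctB^n$ contains a second critical point for large $t$.
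\end{prop}

\begin{proof}
In the first case, $A(\cdot,\tau)$ is bounded below by a positive constant for small $\tau$. The Hessian of $\log A(\cdot,1/t)-t\Lambda$ is then at most $(C-t/2)I$. In the second case, apply Lemma \ref{lower} and Theorem \ref{main} to $-u$. They give a negative minimum of $u(\cdot,t)$ in $ctB^n$.
\end{proof}

\begin{prop}\label{negative}
Suppose that $M<0$ and that $Z_*$ consists of one point $\zeta_*$. Put $v_*=V(\zeta_*)$, and consider the following conditions.
\begin{enumerate}[\rm(a)]
\item $\nabla F(\zeta_*)\ne0$, and, if $n\ge2$, the maximum of $F$ on the sphere $\{|\zeta|=\rho\}$ at $\zeta_*$ is non-degenerate.
\item $\nabla F(\zeta_*)=0$, and $\nabla^2F(\zeta_*)$ is negative definite.
\end{enumerate}
Under either condition, $\cH(t)$ consists of one point $x(t)$ for large $t$. Under {\rm(a)}, $x(t)=tv_*+b+O(1/t)$ for some $b\in\R^n$. Under {\rm(b)}, the Hessian of $u(\cdot,t)$ at $x(t)$ is negative definite.
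\end{prop}

\begin{proof}
By Theorem \ref{main}, $\cH(t)/t\to\{v_*\}$. Use Proposition \ref{cone} with some $c\in(c_*,1)$. The map $V$ sends spheres about $0$ to spheres about $0$. So, by \eqref{A0}, conditions (a) and (b) pass from $F$ at $\zeta_*$ to $A(\cdot,0)$ at $v_*$.

Assume (a). The point $v_*$ maximizes $A(\cdot,0)$ on $c_*B^n$, so $\nabla_vA(v_*,0)=\mu_*v_*$ with $\mu_*>0$. By \eqref{uA} and \eqref{legendre}, a hot spot $tv$ gives a solution $(v,\mu)$ of
\begin{equation}\label{system}
\nabla_vA(v,\tau)-\mu v=0,\qquad A(v,\tau)-2\gamma(v)\tau\mu=0,
\end{equation}
with $\tau=1/t$. As $t\to\infty$ we have $v\to v_*$, and the first equation then gives $\mu\to\mu_*$. The pair $(v_*,\mu_*)$ solves \eqref{system} for $\tau=0$, and there the Jacobian with respect to $(v,\mu)$ is
\begin{equation}\label{jacobian}
\begin{pmatrix}\nabla_v^2A(v_*,0)-\mu_*I&-v_*\\ \mu_*v_*^{\top}&0\end{pmatrix}.
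\end{equation}
This matrix is invertible exactly when the quadratic form $\nabla_v^2A(v_*,0)-\mu_*I$ is non-degenerate on $v_*^\perp$. That form is the Hessian of the restriction of $A(\cdot,0)$ to the sphere, so invertibility follows from (a). By the implicit function theorem, for small $\tau\ge0$ the system \eqref{system} has exactly one solution near $(v_*,\mu_*)$, and it is smooth in $\tau$. Hence the hot spot is unique, and $x(t)=t\,v(1/t)=tv_*+v'(0)+O(1/t)$.

Assume (b). There is a ball $D$ about $v_*$ on which $\nabla_v^2A(\cdot,\tau)$ is negative definite for all small $\tau$. For large $t$, the set $D\cap\{A(\cdot,1/t)>0\}$ is convex and contains $\cH(t)/t$. On this set, $\log A(\cdot,1/t)-t\Lambda$ has a negative definite Hessian. Both assertions follow.
\end{proof}

\begin{thm}\label{generic}
Let $R>0$. In the Fr\'echet space of smooth pairs $(f,g)$ supported in $RB^n$, there is an open dense set of data for which $\cH(t)$ is eventually a single point
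\[
x(t)=tv_*+b+O(1/t).
\]
Here $v_*=0$ and $b=m_h$ if $M>0$, while $|v_*|=c_*\in(0,1)$ if $M<0$.
\end{thm}

\begin{proof}
Let $\mathcal G$ consist of the data with $M>0$, together with the data satisfying the hypotheses of Proposition \ref{negative} with condition (a). By Theorem \ref{positive} and Proposition \ref{negative}, it suffices to show that $\mathcal G$ is open and dense.

{\it Openness.} The condition $M>0$ is open. Consider data in $\mathcal G$ with $M<0$. Nearby data give a function $\tilde F$ that is $C^2$-close to $F$ on a large ball. We know that $F<0$ on $\rho B^n\setminus\{\zeta_*\}$, and that $F$ takes positive values arbitrarily near $\zeta_*$. So the points of $\{\tilde F\ge0\}$ nearest to $0$ exist and lie close to $\zeta_*$. Each of them solves $\nabla\tilde F(\zeta)=\mu\zeta$, $\tilde F(\zeta)=0$, with $\mu$ close to the multiplier for $F$. As in \eqref{jacobian}, condition (a) says that the Jacobian of this system for $F$ is invertible. Hence the perturbed system has only one nearby solution, and its Jacobian there is invertible. Thus the perturbed data belong to $\mathcal G$.

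{\it Density.} Data with $M=0$ are limits of data with $M>0$, so let $M<0$. After a dilation close to the identity, we may assume that the supports lie in $R'B^n$ with $R'<R$. Take $R''\in(R',R)$ and a non-zero smooth $\phi\ge0$ supported in $RB^n\cap\{y_1\ge R''\}$. Replace $g$ by $g+\ep\phi$, with $\ep>0$ small. Then $M<0$ still holds, and
\[
F(re_1)\ge\ep e^{R''r}\int\phi\,dy-C(1+r)e^{R'r}>0
\]
for large $r$. So we may assume that $Z\neq\emptyset$.

Choose $\zeta_*\in Z_*$ and put $Q(\zeta)=\zeta_*\cdot\zeta-\rho^2$. Adding $\ep'Q(-\nabla)\phi$ to $g$ adds $\ep'Q\,L\phi$ to $F$. The function $Q\,L\phi$ vanishes at $\zeta_*$ and is negative on the rest of $\rho B^n$. At $\zeta_*$ it has a positive outward derivative and a negative definite Hessian along the sphere. The function $F$ itself is maximal on $\rho B^n$ at $\zeta_*$, with value $0$. Hence, for every $\ep'>0$, the new data have $Z_*=\{\zeta_*\}$ and satisfy (a).
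\end{proof}

\subsection{Wave effects and hot spots of speed one}

\begin{ex}
Let $f\ge0$ be non-zero, let $\mu>0$, and put $g=-(1+\mu)f$. Then $h=-\mu f$, so the heat flow of $h$ is negative everywhere and has no hot spot. On the other hand, $F=(\lambda-\mu)Lf$, and hence $\rho=\sqrt{\mu^2+\mu}$. By Theorem \ref{main}, the time-delayed hot spots travel with speed
\[
c_*=\frac{2\sqrt{\mu^2+\mu}}{2\mu+1}.
\]
Every speed in $(0,1)$ occurs in this way.
\end{ex}

The next theorem shows that, when $Z=\emptyset$, Theorem \ref{main} (1) holds with no rate and Theorem \ref{tame} is false.

\begin{thm}\label{counter}
Let $\beta(t)>0$ tend to $0$ as $t\to\infty$. In every dimension, there are data $(0,g)$ with $Z=\emptyset$ and times $t_j\to\infty$ with the following properties.
\begin{enumerate}[$(1)$]
\item $\cH(t_j)$ is a single point $x_j$, and $|x_j|/t_j<1-\beta(t_j)$.
\item $x_j/t_j-(-1)^je_1\to0$.
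\item There are arbitrarily large $t$ at which $\cH(t)$ has more than one point.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X$ be the Fr\'echet space of smooth functions supported in $B^n$ and invariant under the orthogonal maps fixing $e_1$. Give it a complete metric. For data $(0,g)$ we have $F=Lg$. We construct nested closed balls $X_j\subset X$ whose centers $g_j$ satisfy $Lg_j<0$ on $\R^n$. Start with a non-zero $g_0\le0$ in $X$ and any closed ball $X_0$ about it.

Suppose that $X_{j-1}$ has been chosen. Put $Q_r(\zeta)=|\zeta-re_1|^2/r^2$. As $|r|\to\infty$, $Q_r(-\nabla)g_{j-1}\to g_{j-1}$ in $X$. Choose $r_j$ with $(-1)^jr_j\ge j$ such that $\tilde g=Q_{r_j}(-\nabla)g_{j-1}$ is interior to $X_{j-1}$.

Since $L\tilde g=Q_{r_j}Lg_{j-1}$, the data $(0,\tilde g)$ have $Z=\{r_je_1\}$ and satisfy condition (b) of Proposition \ref{negative}. By that proposition, Lemma \ref{lower} and Theorem \ref{main}, there is $t_j\ge j$ such that their solution has the following property.
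\begin{itemize}
\item[$(*_j)$] At time $t_j$ the maximum is positive and is attained at a single point $x$. The Hessian at $x$ is negative definite, $|x/t_j-V(r_je_1)|<1/j$, and $|x|/t_j<1-\beta(t_j)$.
\end{itemize}
The solution at time $t_j$ is supported in a fixed ball and depends continuously, in $C^2$, on the datum in $X$. So $(*_j)$ is an open condition.

For small $\ep>0$, the function $g_j=\tilde g+\ep g_{j-1}$ is therefore interior to $X_{j-1}$ and satisfies $(*_j)$. Moreover, $Lg_j=(Q_{r_j}+\ep)Lg_{j-1}<0$ on $\R^n$. Choose a closed ball $X_j\subset X_{j-1}$ about $g_j$, of radius at most $1/j$, such that every $g\in X_j$ satisfies $(*_j)$ and $Lg<0$ on $jB^n$.

Let $g$ be the common point of the balls $X_j$. Then $Z=\emptyset$, and (1) and (2) hold. Suppose that $\cH(t)=\{x(t)\}$ for all large $t$. Then $x(t)$ is locally bounded and has closed graph, so it is continuous. By symmetry it lies on the line $\R e_1$. By (2), it passes through $0$ at arbitrarily large times. This contradicts Theorem \ref{main} (1), and (3) follows.
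\end{proof}

\section{Application to the heat equation}

The same arguments address the question of [Is, Section 5.1] for smooth compactly supported data. Let $\phi\in C_c^\infty(\R^n)$ be real and non-zero, and let $u=e^{t\Delta}\phi$. In this section $\cH(t)$ is the set of maximizers of this $u(\cdot,t)$, and
\[
F=L\phi,\qquad M=F(0),\qquad \lambda(p)=p\cdot p,\qquad V(\zeta)=2\zeta,\qquad \Lambda(v)=|v|^2/4 .
\]
Define $Z$, $\rho$ and $Z_*$ from $F$ as before, and put $c_*=2\rho$.

\begin{thm}
If $Z\ne\emptyset$, then $\cH(t)$ is non-empty for large $t$, and the conclusions of Theorem \ref{main} $(2)$ and Theorem \ref{tame} hold. If $M=0$, so does that of Theorem \ref{zero}. If $Z=\emptyset$, then, for each $c>0$, the ball $ctB^n$ contains no hot spot for large $t$.

For an open dense set of smooth $\phi$ supported in $RB^n$, the set $Z_*$ is one point $\zeta_*$, and $\cH(t)$ is eventually one point $2t\zeta_*+b+O(1/t)$.
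\end{thm}

\begin{proof}
We have $Lu(p,t)=e^{t\lambda(p)}F(p)$ and $\re\lambda(\zeta+i\xi)=\lambda(\zeta)-|\xi|^2$. Fourier inversion gives Lemma \ref{upper} and Lemma \ref{profile}, with $N_t(\eta)=e^{-|\eta|^2}$ and $\Psi_\zeta=P(-\nabla)G$. Formula \eqref{uA} holds for all $v$ and $t>0$, with the entire function
\[
A(v,\tau)=(4\pi)^{-n/2}\int e^{v\cdot y/2-\tau|y|^2/4}\phi(y)\,dy .
\]
Thus Proposition \ref{cone} holds for every $c>0$, with $\gamma$ replaced by $1$. The function $u(\cdot,t)$ vanishes at infinity. So its supremum is non-negative, and if it is positive, it is attained on a compact set. These facts, with $\nabla\Lambda(v)=v/2$ and $\nabla^2\lambda=2I$, are all that the proofs in Section 4 of the quoted statements require. In those proofs we take $f=0$, $g=\phi$ and $\gamma=1$, and allow any $c>c_*$.
\end{proof}

\section{Appendices}

\subsection{Proofs of the preliminary estimates}\label{proofs}

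\begin{proof}[Proof of Lemma \ref{real}]
We may assume that $\xi\ne0$. Write the root as $a+ia'$, and put $\omega_0=\omega(\zeta)$ and $d=\omega_0^2-a^2$. Comparing real and imaginary parts of its square gives $a'^2=|\xi|^2-d$ and $aa'=\zeta\cdot\xi$. Hence $a^2(|\xi|^2-d)\le|\zeta|^2|\xi|^2$. Since $a^2-|\zeta|^2=\frac14-d$, this becomes
\[
d\,(a^2+|\xi|^2)\ge|\xi|^2/4 .
\]
Thus $d>0$, so $a<\omega_0$ and $d\ge|\xi|^2/(4(\omega_0^2+|\xi|^2))$. Finally, $\omega_0-a\ge d/(2\omega_0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
By Fourier inversion,
\begin{equation}\label{inversion}
e^{\zeta\cdot x}u(x,t)=\frac1{(2\pi)^n}\int e^{-i\xi\cdot x}Lu(\zeta+i\xi,t)\,d\xi .
\end{equation}
Let $a$ be as in Lemma \ref{real}. We have $|\cosh t\omega|\le e^{ta}$ and $|\omega^{-1}\sinh t\omega|\le te^{ta}$. So \eqref{Lu} gives, for $t\ge1$,
\begin{equation}\label{bound}
e^{-t\lambda(\zeta)}|Lu(\zeta+i\xi,t)|\le 2t\,e^{-t(\omega(\zeta)-a)}\big(|Lf|+|Lg|\big)(\zeta+i\xi).
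\end{equation}
Here $a\le\omega(\zeta)$. The last factor decreases rapidly in $\xi$, uniformly for bounded $\zeta$. Integrate in $\xi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{profile}]
(1) Multiply \eqref{inversion} by $e^{-t\lambda(\zeta)}$. By \eqref{bound} and Lemma \ref{real}, the region $|\xi|>1/4$ contributes $O(e^{-ct})$, as do its $x$-derivatives.

For $|\xi|\le1/4$ and $p=\zeta+i\xi$, we have $\re(\frac14+p\cdot p)\ge3/16$. There \eqref{Lu} gives
\[
Lu(p,t)=\frac{e^{t\lambda(p)}F(p)}{2\omega(p)}+O(e^{-t/2}).
\]
Substitute $\xi=\eta/\sqrt t$ and $x=tV(\zeta)+\sqrt t\,z$. We obtain \eqref{Ut} with
\[
N_t(\eta)=\frac{1}{2\omega(p)}\exp\Big(t\big(\lambda(p)-\lambda(\zeta)-(p-\zeta)\cdot V(\zeta)\big)\Big),\qquad p=\zeta+\frac{i\eta}{\sqrt t}.
\]
The powers of $t$ in the error are absorbed by decreasing $c$. Lemma \ref{real} gives $|N_t(\eta)|\le Ce^{-c|\eta|^2}$. For $\zeta=0$, the remaining claims follow from $\lambda(i\xi)=-|\xi|^2+O(|\xi|^4)$ and $2\omega(i\xi)=1+O(|\xi|^2)$.

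(2) As $t\to\infty$,
\[
N_t(\eta)\,t^{k/2}F(\zeta+i\eta/\sqrt t)\to\frac{P(i\eta)}{2\omega(\zeta)}\,e^{-\eta\cdot\nabla^2\lambda(\zeta)\eta/2},
\]
and the left side is bounded by $C|\eta|^ke^{-c|\eta|^2}$. A $z$-derivative only inserts a power of $\eta$. Dominated convergence gives the assertion.

(3) If $F(\zeta)>0$, then $\Psi_\zeta$ is a positive multiple of $G_\zeta$. If $F(\zeta)=0$, then $k\ge1$. In this case $\Psi_\zeta$ is a real non-zero Schwartz function with integral zero, so it takes a positive value.

(4) For $\zeta=0$, \eqref{Lu} and \eqref{inversion} involve only the Fourier transforms of $f$ and $g$. These are bounded and continuous, and they are integrable against $1+|\xi|^2$. Also $F(i\xi)\to M$ as $\xi\to0$. The proofs of (1) and (2), for derivatives of order at most two, use nothing more.
\end{proof}

\subsection{The Bessel kernel}\label{bessel}

Let $I_\nu$ be the modified Bessel function (see [O]). The kernel in \eqref{kernel} is
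\[
K(s)=K_n(s)=\tfrac12(4\pi s)^{-(n-1)/2}I_{-(n-1)/2}(s/2).
\]
Thus $K_1=\frac12I_0(s/2)$, $K_2=\cosh(s/2)/(2\pi s)$ and $K_{n+2}=K_n'/(2\pi s)$. These relations identify it with the kernel obtained from [SW1, Proposition 2.1] by differentiating under the integral sign. Bessel's equation becomes
\begin{equation}\label{ode}
K''+\frac nsK'-\frac14K=0 .
\end{equation}
For $s\ge1$, define $\kappa_0$ and $\kappa_1$ by
\begin{equation}\label{kappa}
K(s)=(4\pi s)^{-n/2}e^{s/2}\kappa_0(1/s),\qquad K'(s)=(4\pi s)^{-n/2}e^{s/2}\kappa_1(1/s).
\end{equation}
Hankel's expansion gives an asymptotic series $\kappa_0(1/s)\sim1+\sum_{j\ge1}a_js^{-j}$, uniformly for $|\arg s|\le\pi/4$. By Cauchy's formula, it may be differentiated term by term on the real axis. Hence $\kappa_0$ extends to a smooth function on $[0,1]$. So does $\kappa_1(\ep)=\frac12(1-n\ep)\kappa_0(\ep)-\ep^2\kappa_0'(\ep)$. Their values at $0$ are $1$ and $1/2$.

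\subsection{Facts from real analytic and o-minimal geometry}\label{omin}

In an expansion of the real field, the definable sets include the semialgebraic sets and are closed under Boolean operations, products and projections. The expansion is {\it o-minimal} if every definable subset of $\R$ is a finite union of points and intervals. We use the following results.
\begin{enumerate}[(O1)]
\item ([D1], [Sp]) There is an o-minimal expansion of the real field, the Pfaffian closure of $\R_{\rm an}$, with two properties. First, if a function is real analytic near a compact semialgebraic set, then its restriction to that set is definable. Second, if $J$ is an open interval and $\Phi:J\times\R\to\R$ is definable and $C^1$, then every solution $y:J\to\R$ of $y'=\Phi(s,y)$ is definable.
\item ([D2, Chapter 3]) A bounded definable function on a half-line has a limit at infinity.
\item ([D2, Chapter 9]) Let $X\subset\R^n\times\R$ be definable, with fibers $X_t$. Then there are $T$ and a homeomorphism of $X_T\times[T,\infty)$ onto $X\cap\{t\ge T\}$ that preserves $t$.
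\item (\L ojasiewicz; see [BM]) Let $F$ be real analytic on $\R^n$ with a non-empty zero set, and let $D$ be compact. Then there are $C,\alpha>0$ such that $\dist(\zeta,F^{-1}(0))\le C|F(\zeta)|^\alpha$ on $D$.
\end{enumerate}

\begin{thebibliography}{SW2}
\bibitem[BM]{BM} E. Bierstone and P. D. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.
\bibitem[CK]{CK} I. Chavel and L. Karp, Movement of hot spots in Riemannian manifolds, J. Analyse Math. 55 (1990), 271--286.
\bibitem[Chu]{Chu} J. Chung, Long-time asymptotics of the zero level set for the heat equation, Quart. Appl. Math. 70 (2012), 705--720.
\bibitem[CH]{CH} R. Courant and D. Hilbert, Methods of Mathematical Physics, Vol. II, Interscience, 1962.
\bibitem[D1]{D1} L. van den Dries, A generalization of the Tarski--Seidenberg theorem, and some nondefinability results, Bull. Amer. Math. Soc. 15 (1986), 189--193.
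\bibitem[D2]{D2} L. van den Dries, Tame Topology and O-minimal Structures, Cambridge University Press, 1998.
\bibitem[FI]{FI} Y. Fujishima and K. Ishige, Blow-up for a semilinear parabolic equation with large diffusion on $\R^N$, I and II, J. Differential Equations 250 (2011), 2508--2543, and 252 (2012), 1835--1861.
\bibitem[Is]{Is} H. Ishii, Asymptotic profiles of zero points of solutions to the heat equation, arXiv:2109.14559.
\bibitem[JS]{JS} S. Jimbo and S. Sakaguchi, Movement of hot spots over unbounded domains in $\R^N$, J. Math. Anal. Appl. 182 (1994), 810--835.
\bibitem[LV]{LV} K.-A. Lee and J. L. V\'azquez, Geometrical properties of solutions of the porous medium equation for large times, Indiana Univ. Math. J. 52 (2003), 991--1016.
\bibitem[Mat]{Mat} A. Matsumura, On the asymptotic behavior of solutions of semi-linear wave equations, Publ. Res. Inst. Math. Sci. 12 (1976), 169--189.
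\bibitem[Nis]{Nis} K. Nishihara, $L^p$-$L^q$ estimates of solutions to the damped wave equation in 3-dimensional space and their application, Math. Z. 244 (2003), 631--649.
\bibitem[O]{O} F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.
\bibitem[SW1]{SW1} S. Sakata and Y. Wakasugi, Movement of time-delayed hot spots in Euclidean space, arXiv:1602.06376.
\bibitem[SW2]{SW2} S. Sakata and Y. Wakasugi, Movement of time-delayed hot spots in Euclidean space for special initial states, arXiv:1703.08939.
\bibitem[Sp]{Sp} P. Speissegger, The Pfaffian closure of an o-minimal structure, J. Reine Angew. Math. 508 (1999), 189--211.
\end{thebibliography}

\end{document}
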